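\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{outline}[thm]{Outline of the proof}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Isom}{\operatorname{Isom}}
\def\Se{Sasakian-Einstein }
\def\Ke{K\"ahler-Einstein }

\begin{document}

\title{Moduli of Einstein Metrics on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

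\section{Introduction}

Until 2003 the known Einstein metrics on spheres formed a countable list:
the round metrics, the homogeneous metrics of Jensen and of
Bourguignon--Karcher, and the cohomogeneity one metrics of B\"ohm.
Continuous families were discovered by Boyer, Galicki and Koll\'ar
\cite{BGK} on links of Brieskorn--Pham singularities. Their metrics are
Sasakian-Einstein. They found a family with 10 real parameters on $S^5$ and
one with 82 on $S^7$, and they conjectured that \Se metrics exist on
every member of $bP_{2n}$, the group of homotopy $(2n-1)$-spheres that bound
parallelizable manifolds.

Ghigi and Koll\'ar \cite{GK} sharpened the existence theorem, and Collins
and Sz\'ekelyhidi \cite{CS} found infinitely many \Se metrics on $S^5$.
Then Liu, Sano and Tasin \cite{LST} proved the conjecture, with infinitely
many families on each member of $bP_{2n}$, $n\geq 3$. They also showed that
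the dimensions of the families are unbounded on the standard spheres
$S^9,S^{13},\dots$ and on all members of $bP_{12},bP_{16},\dots$
\cite[Cor.~1.5]{LST}. This leaves $S^5$, the 28 homotopy 7-spheres and the
Kervaire spheres. In this paper we settle all three cases, and the answer is
not the same in each.

By a {\it family with $N$ parameters} we mean a family of \Se structures on
a fixed manifold, depending smoothly on a point of a ball in $\R^N$, whose
metrics are pairwise non-isometric.

\begin{thm}\label{five.thm}
A family of \Se metrics on $S^5$ has at most 16 parameters.
If $f$ is a binary form of degree 11 without multiple factors, then the link of
$$
x^2+y^3+f(s,t)=0
$$
is $S^5$ and has a \Se metric. These metrics contain a family with 16
parameters. No other metric occurs in a family with more than 14 parameters.
\end{thm}

The upper bounds apply to all \Se structures, whether or not they come from
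hypersurfaces, and they are the new part of the theorem. For $f$ close to
$s^{11}+t^{11}$ the existence also follows from \cite{LST}.
We must point out that the abstract of \cite{BMvK} reports a family of real
dimension 20 on $S^5$. By Theorem~\ref{five.thm} its members cannot be pairwise
non-isometric. We have not traced the source of the difference, but in
Remark~\ref{BP.count} we count the moduli of Brieskorn--Pham 5-spheres by
hand and again find the maximum 16.

Two dimensions higher there is no bound at all.

\begin{thm}\label{seven.thm}
Each of the 28 oriented homotopy 7-spheres carries families of \Se metrics
with arbitrarily many parameters.
\end{thm}

\begin{thm}\label{kervaire.thm}
In each of the dimensions $9,13,17,\dots$ the Kervaire sphere, like the
standard one, carries families of \Se metrics with arbitrarily many
parameters.
\end{thm}

Combined with \cite{LST}, these results cover the whole range.

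\begin{cor}\label{main.cor}
Let $\Sigma\in bP_{2n}$ with $n\geq 3$. The supremum of the number of parameters
in a family of \Se metrics on $\Sigma$ is $16$ if $n=3$ and is infinite if
$n\geq 4$.
\end{cor}

The examples behind Theorems~\ref{seven.thm} and~\ref{kervaire.thm} are not
of Brieskorn--Pham type, so we need a new existence result. It is
Theorem~\ref{KE.thm}, which applies to the sum of a Brieskorn--Pham
polynomial and an {\it arbitrary} weighted homogeneous isolated singularity,
with no genericity assumption. It contains the sharp criterion
\cite[Thm.~1.4]{LST} and the theorem of Arezzo, Ghigi and Pirola \cite{AGP} on
hypersurfaces with Fermat summands.

Two questions remain untouched. We do not know whether a homotopy sphere
outside $bP_{2n}$ can be Sasakian-Einstein, and our bound on $S^5$ says nothing
about Einstein metrics that are not Sasakian.

\begin{outline}
For existence we divide by the symmetries of the Brieskorn--Pham summand, as in
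\cite{AGP,GK,LST}. The quotient is a weighted projective space with a
boundary. We prove that it is K-stable by comparing it with toric pairs, an
idea that we take from Fujita's work on hyperplane arrangements \cite{Fuj-arr}.

For the upper bound we express the number of moduli as the Euler
characteristic of a logarithmic tangent sheaf on a rational surface, as
Flenner and Zaidenberg did for $\Q$-acyclic surfaces \cite{FZ}. Smith theory
forces the branch curves to be rational and their multiplicities to be coprime.
Adjunction then bounds the Euler characteristic.

Finally we choose the polynomials. In dimension 7 a single sequence of
weights, indexed by the integers prime to 6, produces all 28 smooth structures.
\end{outline}

\section{Sasakian-Einstein structures and their families}

\begin{say}[Cones and quotients]\label{cones}
We use \cite{BG} as a general reference. The cone over a compact \Se manifold
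$M^{2n-1}$ is a normal affine variety of dimension $n$ with an isolated log
terminal singularity. The structure is {\it quasi-regular} if the Reeb field
generates a circle action. Then $\X=M/S^1$ is a Fano orbifold with a \Ke
metric. As in \cite{BGK}, we identify $\X$ with a pair $(X,\Delta)$, where
$\Delta=\sum(1-\frac1{m_i})D_i$ is the branch divisor.

The \Ke metric is unique up to automorphisms. If $M$ is simply connected,
it is the universal cover of the unit circle bundle of $K_\X$. Hence $\X$
determines $M$ up to isometry.
\end{say}

\begin{say}[Isometries]\label{isom}
Suppose that the metric of $M$ is neither round nor 3-Sasakian. Then it determines
the Sasakian structure up to conjugation (Tanno; see \cite[Chap.~8]{BG}).
Thus an isometry between two such manifolds induces a holomorphic or
anti-holomorphic isomorphism of the cones which preserves the gradings.

Both exceptions are excluded when the cone is a singular hypersurface and
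$n\geq 3$. Indeed, a round metric has a smooth cone. A 3-Sasakian metric
requires $n$ to be even and makes the cone a symplectic singularity, but a symplectic
hypersurface is singular in codimension at most 3 \cite[Prop.~1.4]{Bea}.
\end{say}

\begin{lem}\label{kuranishi}
Let $g_0$ be a member of a family with $N$ parameters on a compact simply
connected manifold $M$. Assume that $\dim\Isom(g_0)=1$. Then $g_0$ is
quasi-regular, and its quotient $\X$ satisfies
$$
H^0(\X,T_\X)=0\quad\text{and}\quad N\leq 2\dim_\C H^1(\X,T_\X).
$$
\end{lem}

\begin{proof}
The Reeb field $\xi_0$ is Killing, so it generates the circle
$\Isom^0(g_0)$. By Matsushima's theorem the holomorphic vector fields on $\X$
are spanned by Killing fields. These lift to $M$, so they vanish.

By Ebin's slice theorem \cite{Ebin}, after pulling back by diffeomorphisms that
depend continuously on $t$, we have $\Isom(g_t)\subset\Isom(g_0)$ for small $t$.
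Then each Reeb field $\xi_t$ is a multiple of $\xi_0$. So the quotients
$\X_t$ form a continuous family of complex structures on one smooth orbifold.
Kuranishi's theorem (see \cite{EN} for this setting) gives a continuous map
$t\mapsto u(t)\in H^1(\X,T_\X)$ such that $u(t)$ determines $\X_t$ up to
isomorphism. By \S\ref{cones} it also determines $g_t$ up to isometry. Hence $u$ is
injective, and the bound follows from invariance of domain.
\end{proof}

\section{K\"ahler-Einstein metrics on orbifolds}

\begin{notation}\label{F.not}
Let $k,m\geq 1$ and $n=k+m-1\geq 3$. We consider polynomials
$$
F=x_1^{a_1}+\dots+x_k^{a_k}+f(y_1,\dots,y_m),\qquad a_i\geq 2,
$$
where $f$ is weighted homogeneous and has an isolated critical point at the origin.
We normalize the weights so that $F$ has degree 1. Thus $x_i$ has weight
$1/a_i$, and $y_j$ has a rational weight $q_j\in(0,1)$. Let $Y=(F=0)$, let $L(F)$ be
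its link and let $\X=(Y\setminus\{0\})/\C^*$. Put
$$
\lambda=\sum_i\frac1{a_i}+\sum_j q_j-1,\qquad \theta=\frac{\lambda}{n},
\qquad \epsilon=\min_j q_j .
$$
\end{notation}

\begin{thm}\label{KE.thm}
The orbifold $\X$ has a \Ke metric, and so $L(F)$ has a \Se metric, if
\begin{equation}\label{KE.cond}
0<\theta<\min_{i,j}\Bigl\{\frac1{a_i},\,q_j\Bigr\}
\qquad\text{and}\qquad
\frac{\theta}{\epsilon}+\sum_j(q_j-\theta)<1 .
\end{equation}
\end{thm}

The first condition is necessary, by the Lichnerowicz obstruction \cite{GMSY}.
If $f$ is an ordinary form of degree $d$, the second condition reads
$(1-d\theta)(1-m/d)>0$. Hence we obtain:

\begin{cor}\label{form.cor}
Let $f$ be any form of degree $d>m$ with an isolated critical point. Then $\X$
has a \Ke metric if and only if
$$
1<\sum_i\frac1{a_i}+\frac md<1+n\min_i\Bigl\{\frac1{a_i},\frac1d\Bigr\}.
$$
\end{cor}

The case $m=1$ is the existence statement of \cite[Thm.~1.4]{LST}. The case
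$a_1=\dots=a_k=d$ is in \cite{AGP}.

\begin{proof}[Proof of Theorem~\ref{KE.thm}]
Let $G=\prod\mu_{a_i}$ act on the $x_i$, and set $u_i=x_i^{a_i}$. Then
$$
Y/G=(u_1+\dots+u_k+f(y)=0)\cong\C^n .
$$
Any $k-1$ of the $u_i$, together with the $y_j$, are coordinates on it. Its
quotient by $\C^*$ is a weighted projective space $P$ of dimension $n-1$.
Since $P$ need not be well formed, we treat it as an orbifold: $K_P$,
discrepancies and the divisors $U_i=(u_i=0)$, $Y_j=(y_j=0)$ are all computed
in the orbifold charts. Let $H$ be the common class of the $U_i$, so that
$Y_j\equiv q_jH$. Set $\Delta_P=\sum(1-\frac1{a_i})U_i$. The map $\X\to P$ is finite and
Galois, $K_\X$ is the pull back of $K_P+\Delta_P$, and
$-(K_P+\Delta_P)\equiv\lambda H$.

K-polystability passes to such covers \cite[Thm.~1.2]{LZ}, \cite[Cor.~4.13]{Zh}.
K-polystability of $\X$ gives the \Se metric on the link \cite{CS}; see also
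\cite[\S2.3]{LST}. So it is enough to prove that $(P,\Delta_P)$ is K-stable.

For a prime divisor $E$ over $P$, let $A(E)$ be its log discrepancy and put
$$
S(E)=\frac1{H^{n-1}}\int_0^\infty\vol(H-tE)\,dt,\qquad \nu_i=\ord_EU_i .
$$
By the valuative criterion \cite{Fuj-val,Li}, K-stability follows if
$$
\beta:=A(E)-\sum_{i=1}^k\Bigl(1-\frac1{a_i}\Bigr)\nu_i-\lambda S(E)>0
$$
for every $E$. Fix $E$ and renumber so that $\nu:=\nu_k$ is the smallest of the
$\nu_i$. We use the toric structure given by the coordinates
$u_1,\dots,u_{k-1},y_1,\dots,y_m$. Put $A'=A(E)-\sum_{i<k}\nu_i$.

First we claim that
\begin{equation}\label{first.ineq}
A'\geq\nu .
\end{equation}
If $\nu=0$, this holds because the toric pair $(P,\sum_{i<k}U_i)$ is log
canonical. If $\nu>0$, the center of $E$ lies in every $U_i$. At such a point
$f=0$ and $y\neq0$, so $df\neq 0$. Hence $U_1+\dots+U_k$ has normal crossings
there, and $A(E)\geq\sum_{i\leq k}\nu_i$.

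Next we claim that
\begin{equation}\label{second.ineq}
nS(E)\leq \frac{A'}{\epsilon}+\sum_{i<k}\nu_i .
\end{equation}
Consider the effective toric boundary
$$
\Theta=(1-\epsilon)\sum_{i<k}U_i+\sum_j\Bigl(1-\frac{\epsilon}{q_j}\Bigr)Y_j,
\qquad -(K_P+\Theta)\equiv n\epsilon H .
$$
We have $S(U_i)=1/n$ and $S(Y_j)=1/(nq_j)$. Thus the equality
$A-\ord\Theta=n\epsilon S$ holds on every torus invariant prime divisor of $P$.
This says that the barycenter of the moment polytope is the origin, so
$(P,\Theta)$ is K-semistable \cite{BB}, \cite[\S7]{BJ}. By the valuative
criterion,
$$
n\epsilon S(E)\leq A(E)-\ord_E\Theta\leq A'+\epsilon\sum_{i<k}\nu_i,
$$
which is \eqref{second.ineq}.

Since $\lambda=n\theta$, inequality \eqref{second.ineq} gives
$$
\beta\geq\Bigl(1-\frac\theta\epsilon\Bigr)A'
+\sum_{i=1}^k\Bigl(\frac1{a_i}-\theta\Bigr)\nu_i-(1-\theta)\nu .
$$
Set $\gamma=\sum_j(q_j-\theta)>0$. From $n=k-1+m$ we get
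$\sum_i(\frac1{a_i}-\theta)-(1-\theta)=-\gamma$. Therefore
$$
\beta\geq\Bigl(1-\frac\theta\epsilon-\gamma\Bigr)A'+\gamma(A'-\nu)
+\sum_{i=1}^k\Bigl(\frac1{a_i}-\theta\Bigr)(\nu_i-\nu).
$$
All coefficients are positive by \eqref{KE.cond}, and all terms are
nonnegative by \eqref{first.ineq}. If they all vanished, then $A'$ and all the
$\nu_i$ would be zero, and so would $A(E)$. This is impossible, so $\beta>0$.
\end{proof}

Let $J(f)$ be the Jacobian ideal of $f$, and let $\kappa(f)$ be the dimension of
the degree 1 part of $\C[y]/J(f)$. It depends only on the weights, since the partial
derivatives of $f$ form a regular sequence.

\begin{prop}\label{moduli.prop}
If \eqref{KE.cond} holds, then $L(F)$ carries a family of \Se metrics with
$2\kappa(f)$ parameters.
\end{prop}

\begin{proof}
Let $\Lambda$ be a complement of $J(f)$ in the degree 1 part of $\C[y]$. Let
$\Lambda^0\subset f+\Lambda$ be the Zariski open set of those $f'$ that have an
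isolated critical point and satisfy $\Lambda\cap J(f')=0$. Each $F'=\sum x_i^{a_i}+f'$
satisfies \eqref{KE.cond}, and the links $L(F')$ are all diffeomorphic.

Let $\Gamma$ be the algebraic group of graded automorphisms of $\C[x,y]$.
Suppose that $L(F')$ and $L(F'')$ are isometric. By \S\ref{isom}, the graded ring
of $F'$ is isomorphic to that of $F''$ or of its conjugate. The variables are minimal
generators of these rings, so the isomorphism lifts to $\Gamma$. Hence $F''$ or
$\bar F''$ lies in $\Gamma\cdot F'$. Call $f'$ and $f''$ equivalent when this
happens.

The tangent space of $\Gamma\cdot F'$ at $F'$ lies in $J(F')$, and
$J(F')\cap\C[y]=J(f')$. So every orbit meets $\sum x_i^{a_i}+\Lambda^0$ in a finite
set. Our equivalence relation is thus semialgebraic, with finite classes.
Choosing the lexicographically first point of each class gives a semialgebraic
subset of $\Lambda^0$ of full dimension. It contains a ball of real dimension
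$2\kappa(f)$, over which the metrics are pairwise non-isometric.

It remains to choose the metrics smoothly near the center of this ball. The
\Ke metrics on the central orbifold form a symmetric space of noncompact type
(possibly a point), so one of them is $G$-invariant. A $G$-invariant holomorphic vector field
descends to $(P,\Delta_P)$. It is therefore zero, because a K-stable pair has a
finite automorphism group \cite{BX}. So the linearized \Ke equation is
invertible on $G$-invariant functions, and the implicit function theorem applies.
\end{proof}

\section{Differential topology of links}

\begin{say}[Homotopy spheres]\label{sphere.say}
Let $F$ be a weighted homogeneous polynomial in $n+1\geq 4$ variables with an
isolated critical point, and let $\Phi$ be the characteristic polynomial of its
monodromy. The link is a homotopy sphere if and only if $\Phi(1)=\pm1$
\cite[\S8]{Mil}, and it then lies in $bP_{2n}$. Equivalently, no eigenvalue has order
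1 or a prime power.

For a sum of polynomials in disjoint sets of variables the eigenvalues multiply,
by the Thom--Sebastiani theorem. The eigenvalues of $x^a$ are the $a$-th roots of
unity other than 1. If $f$ has integer weights and degree $d$, its eigenvalues are $d$-th
roots of unity. In particular:
\begin{equation}\label{six}
\text{if $\gcd(d,6)=1$, then the link of $x^2+y^3+f$ is a homotopy sphere,}
\end{equation}
because the order of each eigenvalue is divisible by 6.
\end{say}

\begin{say}[Diffeomorphism types]\label{diff.say}
Assume that the link is a homotopy sphere. For odd $n$, Levine's theorem
\cite[\S8]{Mil} says that it is the standard sphere if $\Phi(-1)\equiv\pm1\bmod 8$
and the Kervaire sphere if $\Phi(-1)\equiv\pm3\bmod 8$.

For $n=4$, its class in $bP_8\cong\Z/28$ is $\sigma/8$, where $\sigma$ is the
signature of the Milnor fiber \cite{Bri}. Let $q_0,\dots,q_4$ be the weights,
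normalized so that $F$ has degree 1. Define the {\it spectral numbers}
$\alpha_1,\dots,\alpha_\mu$, where $\mu$ is the Milnor number, by
\begin{equation}\label{spectrum}
\sum_{i=1}^\mu T^{\alpha_i}=\prod_{j}\frac{T^{q_j}-T}{1-T^{q_j}} .
\end{equation}
For a homotopy sphere none of them is an integer, and
$\sigma=\sum(-1)^{\lfloor\alpha_i\rfloor}$ by Steenbrink's theorem \cite{Ste}. They are symmetric under
$\alpha\mapsto5-\alpha$. If $\sum q_j>1$, they lie in $(1,4)$, and so
\begin{equation}\label{signature}
\sigma=\mu-4c,\qquad\text{where } c=\#\{i:\alpha_i<2\}.
\end{equation}
\end{say}

\section{Log del Pezzo orbifolds}

\begin{say}[Quotients of $S^5$]\label{dP.say}
Let $\X=(X,\Delta)$ be the quotient of a quasi-regular \Se structure on $S^5$.
Write
$$
\Delta=\sum_{i=1}^rc_iD_i,\qquad c_i=1-\frac1{m_i},\qquad D=\sum_{i=1}^r D_i .
$$
The following properties are well known \cite{Kol}.
\begin{enumerate}
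\item[(a)] The stabilizers are cyclic. So $X$ is locally a cyclic quotient of
$\C^2$, and $D$ is locally the image of at most two coordinate axes.
\item[(b)] By the Gysin sequence $b_2(X)=1$. Since $-(K_X+\Delta)$ is ample, so is
$-K_X$, and $X$ is rational.
\item[(c)] The $D_i$ are smooth rational curves, and the $m_i$ are pairwise
coprime.
\end{enumerate}
To see (c), let $p$ be a prime factor of $m_i$. By Smith theory, the fixed set of
$\mu_p\subset S^1$ is a mod $p$ homology 3-sphere. Being a connected manifold, it is exactly
the preimage of $D_i$. Hence $D_i$ is smooth of genus 0, and $p$ divides no other
$m_j$.

We also use two general inequalities. Let $r_P$ be the order of the local
fundamental group at a point $P\in X$. The orbifold Bogomolov--Miyaoka--Yau inequality for a
log del Pezzo surface of Picard number 1 \cite[\S9]{KM} states that
\begin{equation}\label{BMY}
\sum_{P\in X}\Bigl(1-\frac1{r_P}\Bigr)\leq 3 .
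\end{equation}
For a log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef, the coefficients of
$\Delta$ add up to at most $\dim X+\rho(X)$ \cite{Sho,BMSZ}. So $\sum c_i\leq3$, and (c)
gives $r\leq 4$.

Finally, $H^2(\X,T_\X)$ is dual to $H^0(\X,\Omega^1_\X\otimes K_\X)$, which vanishes by
the Akizuki--Nakano theorem. Thus
$$
\kappa:=-\chi(\X,T_\X)=h^1(\X,T_\X)-h^0(\X,T_\X).
$$
\end{say}

\begin{lem}\label{RR.lem}
Let $\pi:\tilde X\to X$ be the minimal resolution, and let $B$ be the sum of the
exceptional curves and the birational transforms $\tilde D_i$. Then
\begin{align}
\kappa&=10-2K_{\tilde X}^2+\sum_{C\subset B}(C^2+1)\label{RR.eq}\\
&\leq 1-r-K_X\cdot(K_X+D).\label{RR.ineq}
\end{align}
\end{lem}

\begin{proof}
By (a) and (c), $B$ is a normal crossing divisor with smooth rational
components. The invariant vector fields in the orbifold charts form the
reflexive sheaf $T_X(-\log D)$. Vector fields on $X$ lift to the minimal
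resolution \cite{BW}, and the lifts are tangent to the exceptional curves. Hence this
sheaf is $\pi_*T_{\tilde X}(-\log B)$.

Near a singular point of $X$, let $B'\supset B$ be the full toric boundary. Then
$T_{\tilde X}(-\log B')$ is a trivial bundle, and the quotient
$T_{\tilde X}(-\log B)/T_{\tilde X}(-\log B')$ is supported on curves that are finite over
$X$. The singularity is rational, so $R^1\pi_*T_{\tilde X}(-\log B)=0$. Thus
$\kappa=-\chi(T_{\tilde X}(-\log B))$. Now \eqref{RR.eq} follows from the sequence
$$
0\to T_{\tilde X}(-\log B)\to T_{\tilde X}\to\bigoplus_{C\subset B}\OO_C(C)\to0
$$
and from $\chi(T_{\tilde X})=2K_{\tilde X}^2-10$.

The number of components of $B$ is $\rho(\tilde X)-1+r=9-K_{\tilde X}^2+r$, and each satisfies
$C^2+1=-K_{\tilde X}\cdot C-1$. So \eqref{RR.eq} becomes
$$
\kappa=1-r-K_{\tilde X}\cdot(K_{\tilde X}+B).
$$
The pair $(X,D)$ is log canonical, so $K_{\tilde X}+B-\pi^*(K_X+D)$ is an effective
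exceptional divisor. Since $K_{\tilde X}$ is $\pi$-nef, we obtain \eqref{RR.ineq}.
\end{proof}

\begin{thm}\label{dP.thm}
We have $\kappa\leq 8$, and $\kappa\leq0$ if $r\leq1$. If $\kappa=8$, then $\X$ is the quotient
orbifold of $x^2+y^3+f(s,t)=0$ for a binary form $f$ of degree 11 without multiple
factors.
\end{thm}

\begin{proof}
Put $V=K_X^2$ and write $D_i\equiv x_i(-K_X)$, where $x_1\geq\dots\geq x_r>0$. Then
$\sum c_ix_i<1$, and \eqref{RR.ineq} reads
\begin{equation}\label{key}
\kappa\leq1-r+V(x_1+\dots+x_r-1).
\end{equation}
The adjunction formula on $D_i$ gives
\begin{equation}\label{adj}
Vx_i(1-x_i)=e_i,\qquad\text{where } e_i=2-\sum_{P\in D_i}\Bigl(1-\frac1{r_P}\Bigr).
\end{equation}
By \eqref{BMY} we have $-1\leq e_i\leq2$. If $x_1>1$, then
$V(x_1-1)=-e_1/x_1<1$. So in all cases
\begin{equation}\label{x1}
V(x_1-1)<1 .
\end{equation}
For $r\leq 1$, \eqref{key} now gives $\kappa<1$.

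Assume that $r\geq2$. At most one $m_i$ equals 2, so
$$
\tfrac12x_1+\tfrac23(x_2+\dots+x_r)\leq\sum c_ix_i<1 .
$$
It follows that $x_2<\frac67$ and $\sum x_i-1<1-\frac13x_2$. We distinguish three cases.

\smallskip
{\it Case 1: $x_2<\frac15$.} For $i\geq2$ we have $Vx_i=e_i/(1-x_i)<\frac52$. By
\eqref{key}, \eqref{x1} and $r\leq 4$,
$$
\kappa<2-r+\tfrac52(r-1)<6 .
$$

{\it Case 2: $x_2\geq\frac15$ and $D_2$ contains a singular point of $X$.} Then
$e_2\leq\frac32$. Computing $V$ from \eqref{adj} with $i=2$, we get
$$
V\Bigl(\sum x_i-1\Bigr)<\frac32\cdot\frac{1-x_2/3}{x_2(1-x_2)}
=\frac32\Bigl(\frac1{x_2}+\frac2{3(1-x_2)}\Bigr).
$$
The right side is convex in $x_2$ and equals $\frac{35}4$ at both $\frac15$ and
$\frac67$. Hence $\kappa<-1+\frac{35}4<8$.

\smallskip
{\it Case 3: $D_2$ lies in the smooth locus.} Then $D_2$ is an ample Cartier
divisor, and $h^0(\OO_X(D_2))=D_2^2+2$ because $D_2\cong\PP^1$ and $H^1(\OO_X)=0$.
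Polarized surfaces with this property are the surfaces of minimal degree
\cite[\S5]{TFuj}. Since $b_2(X)=1$, we get $X\cong\PP(1,1,\ell)$ for some $\ell\geq1$.

If $\ell=1$, the $D_i$ are lines and conics, and their degrees satisfy $\sum d_i\leq5$.
By \eqref{RR.eq}, $\kappa=-8+\sum(d_i^2+1)\leq-8+\frac52\sum d_i<5$.

Let $\ell\geq2$. Then $\tilde X$ is the ruled surface ${\mathbb F}_\ell$. Denote its negative
section by $E$, and let $k_i$ be the degree of $\tilde D_i$ on a fiber. By (a) and (c), the
numbers $v_i=\tilde D_i\cdot E$ are 0 or 1, and $v:=\sum v_i\leq2$. The genus of
$\tilde D_i$ is $\frac12(k_i-1)(k_i\ell+2v_i-2)$, so $k_i\leq1$. Thus $\tilde D_i$ is either a
fiber, with $v_i=1$, or a section with $\tilde D_i^2=\ell+2v_i$. Let $u$ be the number of
sections. Formula \eqref{RR.eq} and the ampleness of $-(K_X+\Delta)$ give
$$
\kappa\leq-5-\ell+u(\ell+1)+2v,\qquad \sum c_i(k_i\ell+v_i)<\ell+2 .
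$$
If $u\leq1$, then $\kappa\leq0$. If $u\geq3$, the $c_i$ of the sections add up to at least
$\frac12+\frac23+\frac45$. This forces $\ell=2$, $u=3$ and $v=0$, so $\kappa\leq2$.
If $u=2$, then $\frac76\ell+\frac12v<\ell+2$. Hence $\ell\leq11-3v$ and
$$
\kappa\leq\ell-3+2v\leq8-v .
$$

Equality $\kappa=8$ therefore requires $\ell=11$, $u=2$ and $v=0$. Then
$c_1+c_2<\frac{13}{11}$, so we may take $m_1=2$ and $m_2=3$. In coordinates $s,t,w$ on
$\PP(1,1,11)$ we have $D_i=(w=f_i(s,t))$. The two curves are transversal by (a), so
$f=f_1-f_2$ has no multiple factors. Setting $x^2=w-f_1$ and $y^3=f_2-w$ identifies
$\X$ with the quotient orbifold of $x^2+y^3+f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five.thm}]
The existence statements are checked in Example~\ref{five.exmp}. Here we prove the upper
bounds.

Call a \Se metric on $S^5$ {\it symmetric} if its isometry group has dimension at least
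2. If such a metric is not round, its Reeb field is central in the isometry algebra by
\S\ref{isom}. So in any case a 2-torus containing the Reeb flow acts on the cone. By
\cite[\S2]{Suss}, which rests on \cite[Thm.~6.5]{LS}, the cone is $\C^3$ or
$$
(x_1x_2+z^p+w^q=0),\qquad\gcd(p,q)=1 .
$$
Each of these cones gives at most one \Se metric up to isometry \cite{MSY,NS}. Hence
there are only countably many symmetric metrics.

A family with $N>0$ parameters thus has a member that is not symmetric. For any such
member, Lemma~\ref{kuranishi} and Theorem~\ref{dP.thm} give $N\leq2\kappa\leq16$. If $N>14$, then
$\kappa=8$, and by \S\ref{cones} this member is the link of some $x^2+y^3+f$.

It remains to exclude symmetric members when $N>14$. The volume is constant along the
family \cite[12.52]{Besse}. For a hypersurface of degree 1 in $\C^4$ with weights $q_j$, the volume is
$\frac1{27}(\sum q_j-1)^3/\prod q_j$ times that of the round sphere \cite{GMSY}. For
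$x^2+y^3+f$ the factor is $\frac1{27}\cdot\frac1{396}$. For $x_1x_2+z^p+w^q$, the Reeb field
gives $x_1$ and $x_2$ equal weights by its uniqueness, so the factor is
$\frac4{27}(p+q)^3/(pq)^2$. The two factors differ, since $p+q$ is prime to $pq$.
\end{proof}

\section{Numerical examples}

\begin{exmp}[Dimension 5]\label{five.exmp}
Let $F=x^2+y^3+f(s,t)$, where $f$ has degree 11 and no multiple factors. The link is
$S^5$ by \eqref{six}. Here $\lambda=\frac1{66}$, so Corollary~\ref{form.cor} applies. We have
$\kappa(f)=12-4=8$, and Proposition~\ref{moduli.prop} gives 16 parameters.
\end{exmp}

\begin{rem}\label{BP.count}
For a Brieskorn--Pham polynomial with exponents $a_1,\dots,a_4$, the number of complex
moduli is the number of solutions of $\sum e_i/a_i=1$ with $0\leq e_i\leq a_i-2$.
Suppose that the link is $S^5$ and $\sum1/a_i>1$. By \cite{Bri} there are two cases.

In the first, two exponents are prime to all the others, and their $e_i$ vanish. The remaining two,
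say $a$ and $b$, satisfy $\frac1a+\frac1b>\frac16$, and there are at most $\gcd(a,b)-1$
solutions. If $\gcd(a,b)\geq9$, then $a=b\leq11$ and there are exactly $a-3$. In the second
case, one exponent is prime to the others and the other three have pairwise greatest
common divisor 2. Then there are at most 3 solutions.

So the maximum is 8, attained by $(2,3,11,11)$. Note that $s^{11}+t^{11}$ can be perturbed
by ten mixed monomials, but two of these perturbations come from linear changes of coordinates.
\end{rem}

\begin{exmp}[Dimension 7]\label{seven.exmp}
Let $e$ be a positive integer prime to 6, and put $d=35e$. Define the weights by
$$
(w_s,w_t)=\begin{cases}(5,7)&\text{if } e=1+6j,\\(7,5)&\text{if } e=5+6j,\end{cases}
\qquad\quad w_z=\frac{d-w_s}6 .
$$
With $a=d/w_s$ and $b=d/w_t$, set
$$
f=z^6s+s^a+t^b,\qquad F_e=x^2+y^3+f .
$$
The link $L(F_e)$ is a homotopy 7-sphere by \eqref{six}.

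We have $\lambda=(12-\frac16w_s)/d$. Hence $0<\theta<3/d$, while $\epsilon=5/d$. Also
$\sum(q_j-\theta)=\frac16+\theta$. Since $\frac35+\frac16+\frac3{35}<1$, condition
\eqref{KE.cond} holds.

The algebra $\C[z,s]/(z^5s,\,z^6+as^{a-1})$ has dimension $5a+1$. A basis consists of $z^5$ and the
monomials $z^is^{i'}$ with $i\leq4$ and $i'<a$. So the monomials $s^{iw_t}t^{(e-i)w_s}$ with
$0<i<e$ are linearly independent modulo $J(f)$, and $\kappa(f)\geq e-1$. By
Proposition~\ref{moduli.prop}, $L(F_e)$ carries a family with at least $2(e-1)$
parameters.
\end{exmp}

\begin{lem}\label{sign.lem}
The signature of the Milnor fiber of $F_e$ is given by
$$
\frac\sigma8=\begin{cases}17+190j+525j^2&\text{if } e=1+6j,\\
378+892j+525j^2&\text{if } e=5+6j.\end{cases}
$$
\end{lem}

\begin{proof}
We use \eqref{signature}. The Milnor number is $\mu=2(5a+1)(b-1)$. The spectral numbers of
$x^2+y^3$ are $\frac56$ and $\frac76$. So $c$ is the number of spectral numbers of $f$ below
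$\frac56$ plus the number below $\frac76$.

Let $\psi(R)$ be the number of pairs of positive integers $(i,i')$ with $5i+7i'\leq R$.
Expand the product \eqref{spectrum} for $f$, using $d/6=w_z+w_s/6$. The main term
$\prod T^{q_j}/(1-T^{q_j})$ counts the monomials divisible by $zst$, which we sort by their
exponent of $z$. Of the other terms, only
$$
-\frac{T}{1-T^{q_z}}\cdot\frac{T^{q_s}}{1-T^{q_s}}\cdot\frac{T^{q_t}}{1-T^{q_t}}
$$
has exponents below $\frac76$, and these come from the monomials free of $z$. We obtain
\begin{equation}\label{c.eq}
c=\sum_{i=0}^4\psi(iw_z+r_1)+\sum_{i=0}^6\psi(iw_z+r_2)-\psi(w_z+r_3).
\end{equation}
Here $r_1,r_2,r_3$ are the integer parts of $\frac56w_s$, $\frac76w_s$, $\frac16w_s$. They are
$4,5,0$ in the first case and $5,8,1$ in the second. Moreover $w_z=w+35j$, with
$w=5$ and $w=28$ respectively.

The values of $5i+7i'$ up to 35 are
$$
12,\ 17,\ 19,\ 22,\ 24,\ 26,\ 27,\ 29,\ 31,\ 32,\ 33,\ 34,
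$$
each taken once. Adding 35 to a positive integer adds exactly one representation. So for
$R,u\geq0$ we have
\begin{equation}\label{psi.eq}
\psi(R+35u)=\psi(R)+u(R+12)+35\binom u2 .
\end{equation}
For $j=0$, formula \eqref{c.eq} gives in the two cases
\begin{align*}
c&=(0+0+1+3+5)+(0+0+1+3+5+8+12)-0=38,\\
c&=(0+11+44+100+178)+(0+13+49+107+187+290+415)-8=1386 .
\end{align*}
By \eqref{psi.eq}, passing from $0$ to $j$ increases $c$ by
$$
2100j^2+(120w+10r_1+21r_2-r_3-165)j .
$$
Altogether we find
$$
\begin{array}{c|c|c}
e&\mu&c\\ \hline
1+6j&288+3840j+12600j^2&38+580j+2100j^2\\
5+6j&8568+20784j+12600j^2&1386+3412j+2100j^2
\end{array}
$$
and $\sigma=\mu-4c$ is as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven.thm}]
The first polynomial in Lemma~\ref{sign.lem} is congruent to $3+j$ modulo 7 and to $(j+1)^2$
modulo 4. The second is congruent to $3j$ modulo 7 and to $2+j^2$ modulo 4. As $j$ runs through
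the classes modulo 14, the first takes all values modulo 28 that are $0$ or $1$ modulo 4, and
the second takes all the others. So each element of $bP_8$ is $L(F_e)$ for infinitely many
$e$. By Example~\ref{seven.exmp}, it carries a family with at least $2(e-1)$ parameters for
each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kervaire.thm}]
Let $n\geq5$ be odd. Take a large odd integer $e$ and put $a=4e+1$. By the prime number
theorem for arithmetic progressions, there are distinct primes $p_1,\dots,p_{n-4},q$ such that
the $2p_i$ and $q$ lie in the interval $(\frac{2n}{2n+1}a,\,a)$, and such that $q$ has any
prescribed odd residue modulo 8. None of these primes divides $6a$. Set
$$
f=s(s^{4e}+t^{3e}),\qquad F=x_1^2+x_2^2+\sum_{i=1}^{n-4}z_i^{2p_i}+w^q+f(s,t).
$$
With the weights $(3,4)$, the polynomial $f$ has degree $3a$. There are $e+1$ monomials of this
degree, and $J(f)$ has dimension 2 in it. So $\kappa(f)=e-1$.

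We have $\epsilon=1/a$ and
$$
0<a\lambda<\tfrac73+(n-3)\bigl(1+\tfrac1{2n}\bigr)<n-\tfrac16 .
$$
Hence $a\theta<1-\frac1{6n}$, which gives the first part of \eqref{KE.cond}. The second part
holds when $a>14n$, because $\sum q_j=\frac7{3a}$. Thus $L(F)$ carries a family with $2(e-1)$
parameters.

The eigenvalues of the monodromy are the products $\zeta_1\cdots\zeta_{n-4}\,\zeta\,\omega$. Here
$\zeta_i\neq1$ is a $2p_i$-th root of unity, $\zeta\neq1$ is a $q$-th root of unity, and
$\omega$ is an eigenvalue for $f$, so that $\omega^{3a}=1$. The order of such a product is divisible by $q$.
The product or its negative can have prime power order only if $\omega=1$ and every
$\zeta_i=-1$. In that case the product is $-\zeta$, since $n-4$ is odd, and its order is $2q$.

The curve $f=0$ has $e+1$ branches, so the eigenvalue $\omega=1$ has multiplicity $e$. Hence
$\Phi(1)=\pm1$ and $\Phi(-1)=\pm q^e\equiv\pm q\bmod8$. By \S\ref{diff.say}, the link is the
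Kervaire sphere for $q\equiv3\bmod 8$ and the standard sphere for $q\equiv1\bmod8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main.cor}]
Theorems~\ref{five.thm}, \ref{seven.thm} and~\ref{kervaire.thm} cover $n=4$ and all odd $n$.
For even $n\geq6$ the result is \cite[Cor.~1.5]{LST}. In our terms it is obtained as follows. By
\cite[\S3.2.2]{LST}, each member of $bP_{2n}$ is the Brieskorn--Pham link with exponents
$(2,2,p,\dots,p,p+1,p+l)$ for some fixed $l$ and infinitely many $p$. For large $p$,
Corollary~\ref{form.cor} and Proposition~\ref{moduli.prop} apply to the form $f$ of degree $p$
in $n-3$ variables. Here $\kappa(f)=\binom{p+n-4}{p}-(n-3)^2$, which is unbounded.
\end{proof}

\end{document}
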